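# One-sided transversality: the Bertram–Neeb structure theorem over arbitrary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertram and Neeb proved that two inner 3-filtrations of a Lie algebra come from a grading exactly when they are transversal, provided 6 is invertible. Chenal extended this to $(2k+1)$-gradings over $\mathbb Q$-algebras, where transversality consists of $2k$ direct sum decompositions. We show that on the associated flag geometries half of these conditions can be dropped and the remaining sums need not be assumed direct. If the negative part is generated in degree $-1$, a single sum suffices. The theorem holds over every commutative ring when exponentials are available, and it covers all quadratic Jordan pairs. We also determine exactly which integers must be invertible for the second half of the Bertram–Neeb theorem to hold, and we answer two questions from their paper.

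## 1. Introduction

### Notation

Let $K$ be a commutative unital ring, $\mathfrak g$ a Lie algebra over $K$, and $k\ge1$. No finiteness or projectivity is assumed.

A *grading* is a Lie algebra grading $\mathfrak g=\bigoplus_{|i|\le k}\mathfrak g_i$; components may vanish. An *Euler element* is an $E\in\mathfrak g_0$ with $[E,x]=ix$ for $x\in\mathfrak g_i$.

A *filtration* is a decreasing family of submodules $\mathfrak f=(\mathfrak f_i)_{i\in\mathbb Z}$ with $\mathfrak f_{-k}=\mathfrak g$, $\mathfrak f_{k+1}=0$ and $[\mathfrak f_i,\mathfrak f_j]\subset\mathfrak f_{i+j}$. A grading gives two filtrations, $\mathfrak f^+_i=\mathfrak g_{\ge i}$ and $\mathfrak f^-_i=\mathfrak g_{\le -i}$. They are called *inner* if the grading has an Euler element.

Two filtrations are *transversal*, written $\mathfrak e\top\mathfrak f$, if
$$\mathfrak g=\mathfrak e_m\oplus\mathfrak f_{1-m}\qquad(1-k\le m\le k).$$
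The set of filtrations transversal to $\mathfrak f$ is $\mathfrak f^\top$.

An operator $a$ has *$\mathfrak f$-order $\ge n$* if $a\mathfrak f_i\subset\mathfrak f_{i+n}$ for all $i$. Let $N(\mathfrak f)$ be the group of automorphisms $u$ such that $u-1$ has $\mathfrak f$-order $\ge1$. Given a grading, $a_{(n)}$ denotes the component of $a$ of degree $n$. The *compression* of $a$ to a sum of components $\mathfrak g_i$ is its restriction followed by the projection onto that sum.

### Known results

For $k=1$ and $6\in K^\times$, Bertram and Neeb [BN, Theorem 1.6] proved:

1. Transversal inner filtrations come from an inner grading.
2. For inner $\mathfrak f$, the group $\mathfrak f_1\cong e^{\operatorname{ad}\mathfrak f_1}$ acts simply transitively on $\mathfrak f^\top$.

They deduced that the projective completion $(X^+,X^-)$ of a Jordan pair is realized by filtrations, with remoteness equal to transversality [BN, Theorem 1.12]. An extension to arbitrary rings is suggested, without proof, in [BN, 3.9].

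Chenal [C] proved the analogues for all $k$ when $\mathbb Q\subset K$, confirming a conjecture in [BL]. His criterion for an element of the elementary group to lie in the big cell requires $2k$ operators to be invertible.

For a product of *two* exponentials in a Jordan pair, more is classical. Over any ring, quasi-invertibility of $(x,y)$ is symmetric and is equivalent to surjectivity of the Bergman operator $B(x,y)$ [L1, §3]; see also [L2]. Elementary groups of Kantor pairs are studied in [AF] and, over arbitrary rings, in [BDS]. I know of no earlier one-sided criterion for arbitrary elements of the elementary group, even for $k=1$.

### New results

Consider the one-sided condition
$$S(\mathfrak e,\mathfrak f):\qquad \mathfrak g=\mathfrak e_m+\mathfrak f_{1-m}\quad(1\le m\le k).$$
For $m>k$ this equality holds trivially.

**Theorem A.** *Let $K$ be arbitrary, let $\mathfrak g$ be graded, let $\mathfrak f=\mathfrak f^+$, and let $\mathfrak e$ be any filtration. Let $I_r$ be the ideal generated by $\mathfrak f_r$, and $J_r$ the largest ideal contained in $\mathfrak f_r$. Then $\mathfrak e\top\mathfrak f$ if and only if $S(\mathfrak e,\mathfrak f)$ holds and*
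$$\mathfrak g=\mathfrak e_{1-r}+I_r,\qquad \mathfrak e_{1-r}\cap J_r=0\qquad\text{for all } r.\tag{O}$$
*Condition (O) is automatic in each of these cases:*

- *$\mathfrak e=g\mathfrak f^-$ for an automorphism $g$ stabilizing all graded ideals;*
- *$\mathfrak g$ is simple and $\mathfrak g_{k}$, $\mathfrak g_{-k}$ are nonzero.*

*If $\mathfrak g_{-1}$ generates $\mathfrak g_{<0}$, then $S(\mathfrak e,\mathfrak f)$ is equivalent to $\mathfrak g=\mathfrak e_1+\mathfrak f_0$.*

To define an elementary group over an arbitrary ring one must specify exponentials. Section 5 defines an *exponential structure*, which provides groups $U^\pm\subset N(\mathfrak f^\pm)$ parametrized by $\mathfrak f_1^\pm$. The following algebras carry a natural one:

- every graded Lie algebra with an Euler element, if $(3k)!\in K^\times$;
- the Tits–Kantor–Koecher algebra of every quadratic Jordan pair, over any ring;
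- every associative algebra graded by $k+1$ orthogonal idempotents with sum 1, over any ring.

Put $G=\langle U^+,U^-\rangle$ and $X^\pm=G\mathfrak f^\mp$. Let $H$ be the subgroup of $G$ preserving the grading.

**Theorem B (main theorem).** *Let $\mathfrak g$ have an exponential structure, with $K$ and $k$ arbitrary.*

1. *For $\mathfrak e\in X^+$ and $\mathfrak f\in X^-$, the following are equivalent:*

   (i) $S(\mathfrak e,\mathfrak f)$;

   (ii) $S(\mathfrak f,\mathfrak e)$;

   (iii) $\mathfrak e\top\mathfrak f$;

   (iv) $(\mathfrak e,\mathfrak f)=g(\mathfrak f^-,\mathfrak f^+)$ *for some* $g\in G$.

   *If $\mathfrak g_{-1}$ generates $\mathfrak g_{<0}$, they are equivalent to the single condition $\mathfrak g=\mathfrak e_1+\mathfrak f_0$.*

2. *An element $g\in G$ lies in the big cell $U^+HU^-$ if and only if its compressions to $\mathfrak g_{\le -m}$, $1\le m\le k$, are surjective.*

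3. *We have $G\cap N(\mathfrak f^\pm)=U^\pm$, and the stabilizer of $\mathfrak f^\pm$ in $G$ is $HU^\pm$. The group $U^\pm$ acts simply transitively on $(\mathfrak f^\pm)^\top\cap X^\pm$.*

For example, [BN, Theorem 2.8] says that $g.x\in V^+$ exactly when both the denominator $d_g(x)$ and the co-denominator $c_g(x)$ are invertible. For $g\in G$, it is now enough that *either one is surjective*. In the setting of [BN] this already follows from Theorem A, whose proof uses no Jordan identities. This gives the Lie-theoretic proof of the symmetry principle asked for in [BN, 3.3].

**Theorem C.** *The following conditions on $K$ and $k$ are equivalent:*

(a) $(3k)!\in K^\times$.

(b) *For every graded Lie algebra over $K$ with an Euler element $E$, the map $N(\mathfrak f^+)\to E+\mathfrak f_1^+$, $u\mapsto uE$, is bijective.*

*If they hold and $\mathfrak f$ is inner, then $x\mapsto e^{\operatorname{ad}x}$ maps $\mathfrak f_1$ bijectively onto $N(\mathfrak f)$, which acts simply transitively on $\mathfrak f^\top$. For each prime $p\le3k$ there is a finite Lie algebra over $\mathbb F_p$ with an inner filtration $\mathfrak f$ such that $|\mathfrak f^\top|\ne|\mathfrak f_1|$.*

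Sufficiency rests on a standard computation (for $k\le2$, compare [S, §2]). The new point is that the bound is exact for every $k$.

The last result answers the question following [BN, Theorem 5.5].

**Theorem D.** *There is a real Lie algebra with an inner 3-grading such that $X^+=X^-$, but no filtration is transversal to both $\mathfrak f^+$ and $\mathfrak f^-$. Thus $X^+=X^-$ does not imply self-duality.*

I do not know whether the single sum suffices in Theorem B without the generation hypothesis.

## 2. Splittings

The following lemma is elementary and holds over any ring; compare [BL] and [C].

**Lemma 1.**

(a) *The transversal pairs are exactly the pairs $(\mathfrak f^-,\mathfrak f^+)$ of gradings.*

(b) *If $\mathfrak f^\top\neq\emptyset$, then $N(\mathfrak f)$ acts simply transitively on it. In particular, if $\mathfrak f$ is inner, every grading with $\mathfrak f^+=\mathfrak f$ has an Euler element.*

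(c) *An automorphism $g$ of a graded Lie algebra satisfies $g\mathfrak f^-\top\mathfrak f^+$ if and only if $g=a^+ha^-$ with $a^\pm\in N(\mathfrak f^\pm)$ and $h$ preserving the grading. The factors are unique. The same holds with the signs exchanged.*

*Proof.* (a) Let $\mathfrak e\top\mathfrak f$ and put $\mathfrak g_i=\mathfrak f_i\cap\mathfrak e_{-i}$. The modular law gives $\mathfrak f_i=\mathfrak g_i\oplus\mathfrak f_{i+1}$, so this is a grading with $\mathfrak f^+=\mathfrak f$. Both $\mathfrak g_{\le i}\subset\mathfrak e_{-i}$ are complements of $\mathfrak f_{i+1}$, so they are equal. The converse is clear.

(b) Each grading with $\mathfrak f^+=\mathfrak f$ identifies $\mathfrak g$ with the Lie algebra $\bigoplus\mathfrak f_i/\mathfrak f_{i+1}$. Comparing two such identifications gives the unique element of $N(\mathfrak f)$ carrying one grading to the other.

(c) Suppose $g\mathfrak f^-\top\mathfrak f^+$. By (b), the equations $a^+\mathfrak f^-=g\mathfrak f^-$ and $(a^-)^{-1}\mathfrak f^+=g^{-1}\mathfrak f^+$ determine $a^\pm\in N(\mathfrak f^\pm)$. Then $(a^+)^{-1}g(a^-)^{-1}$ fixes both filtrations, hence the grading. Conversely, any factorization satisfies these equations. ∎

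## 3. Proof of Theorem A

The next lemma is also the core of Theorem B.

**Lemma 2.** *Let $\mathfrak g$ be graded, $\mathfrak f=\mathfrak f^+$, and $\mathfrak e$ a filtration. Let $A\subset\operatorname{End}_K\mathfrak g$ be a unital subalgebra spanned by homogeneous operators of degree $\le0$. Define graded submodules*
$$I_r=A\mathfrak f_r,\qquad J_r=\{w: Aw\subset\mathfrak f_r\}.$$
*Assume that they satisfy (O). Assume also that each homogeneous $a\in A$ of degree $-n$ has a **lift**: an operator $\tilde a$ such that*

- *$\tilde a$ preserves all $I_r$ and $J_r$;*
- *$\tilde a$ has $\mathfrak e$-order $\ge n$;*
- *$\tilde a-a$ has $\mathfrak f$-order $\ge1-n$.*

*Then $\mathfrak e\top\mathfrak f$.*

*Proof.* Fix $j$. We prove $\mathfrak g=\mathfrak e_{-j}\oplus\mathfrak f_{j+1}$. Note that $J_r\subset\mathfrak f_r\subset I_r$. Both $I_r$ and $J_r$ equal $\mathfrak g$ for $r\le-k$ and vanish for $r>k$.

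*The sum.* Put $\Sigma=\mathfrak e_{-j}+\mathfrak f_{j+1}$. We show $I_r\cap\mathfrak g_i\subset\Sigma$ by descending induction on $r$ and, for fixed $r$, by descending induction on $i$. The case $i>j$ is trivial, so let $i\le j$.

Modulo $I_{r+1}\subset\Sigma$, the module $I_r\cap\mathfrak g_i$ is spanned by elements $aw$ with $w\in\mathfrak g_r$ and $a\in A$ of degree $-n=i-r$. By induction,
$$aw-\tilde aw\in I_r\cap\mathfrak f_{i+1}\subset\Sigma.$$
By (O), $w\in\mathfrak e_{-r}+I_{r+1}$. Hence $\tilde aw\in\mathfrak e_{-i}+I_{r+1}\subset\Sigma$, and so $aw\in\Sigma$. Taking $r=-k$ gives $\Sigma=\mathfrak g$.

*The intersection.* Suppose $0\ne w\in\mathfrak e_{-j}\cap\mathfrak f_{j+1}$. Choose $r$ with $w\in J_r\setminus J_{r+1}$. Let $i$ be least such that the component $w_i$ is not in $J_{r+1}$. Then $i>j$.

Since $w_i\in J_r\setminus J_{r+1}$, there is a homogeneous $a\in A$ with $0\ne aw_i\in\mathfrak g_r$. Its degree is $-n=r-i$. For $l<i$ we have $\tilde aw_l\in J_{r+1}\subset\mathfrak f_{r+1}$. For $l>i$ we have $\tilde aw_l\in\mathfrak f_{l-n}\subset\mathfrak f_{r+1}$. Thus $\tilde aw\equiv aw_i\not\equiv0$ modulo $\mathfrak f_{r+1}$. On the other hand,
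$$\tilde aw\in\mathfrak e_{n-j}\cap J_r\subset\mathfrak e_{1-r}\cap J_r=0,$$
a contradiction. ∎

*Proof of Theorem A.* Transversality implies $S(\mathfrak e,\mathfrak f)$, and it implies (O) because $J_r\subset\mathfrak f_r\subset I_r$.

For the converse, let $A$ be the unital algebra generated by $\operatorname{ad}\mathfrak g_{<0}$. Commuting factors gives
$$(\operatorname{ad}\mathfrak f_0)A\subset A+A\operatorname{ad}\mathfrak f_0,\qquad A\operatorname{ad}\mathfrak f_0\subset A+(\operatorname{ad}\mathfrak f_0)A.$$
So the modules $I_r,J_r$ of Lemma 2 are graded ideals, and they coincide with those of the theorem.

For $x\in\mathfrak g_{-n}$ with $n\geq1$, use $S(\mathfrak e,\mathfrak f)$ to choose $\tilde x\in\mathfrak e_n$ with $\tilde x-x\in\mathfrak f_{1-n}$. Then $\operatorname{ad}\tilde x$ lifts $\operatorname{ad}x$. Products of lifts are lifts of the products, and likewise for linear combinations in a fixed degree. So Lemma 2 applies.

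Condition (O) holds for $\mathfrak e=\mathfrak f^-$. It therefore holds for $g\mathfrak f^-$ whenever $g$ stabilizes all $I_r$ and $J_r$. If $\mathfrak g$ is simple and $\mathfrak g_{\pm k}\ne0$, then $I_r=\mathfrak g$ for $r\le k$ and $J_r=0$ for $r>-k$. In that case (O) holds for every $\mathfrak e$.

Finally, suppose that $\mathfrak g_{-1}$ generates $\mathfrak g_{<0}$ and that $\mathfrak g=\mathfrak e_1+\mathfrak f_0$. Every element of $\mathfrak g_{-1}$ is congruent modulo $\mathfrak f_0$ to an element of $\mathfrak e_1$. Taking $n$-fold brackets gives $\mathfrak f_{-n}\subset\mathfrak e_n+\mathfrak f_{1-n}$. Applying this for $n=k,k-1,\dots,m$ gives $\mathfrak g=\mathfrak e_m+\mathfrak f_{1-m}$. ∎

Condition (O) cannot simply be omitted. Take $\mathfrak g=KE\oplus Kx$ with $[E,x]=x$, and let $\mathfrak e$ come from the trivial grading. Then $S(\mathfrak e,\mathfrak f^+)$ holds, but $\mathfrak e_0\cap\mathfrak f_1^+\ne0$.

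## 4. Proof of Theorem C

### Sufficiency

Assume $(3k)!\in K^\times$ and write $\mathfrak f=\mathfrak f^+$. Let $D=\operatorname{ad}x$ with $x\in\mathfrak f_1$. Then $D^{2k+1}=0$, and $[D^ia,D^jb]=0$ for $i+j>3k$. Divide the Leibniz formula for $D^n[a,b]$ by $n!$ and sum over $n\le3k$. This shows $e^D\in N(\mathfrak f)$.

Let $u\in N(\mathfrak f)$, and suppose $u-1$ has $\mathfrak f$-order $\ge m$, where $1\le m\le2k$. Then $\delta=u_{(m)}$ is a derivation, and
$$m\delta=[\operatorname{ad}E,\delta]=-\operatorname{ad}(\delta E).$$
So $\delta=\operatorname{ad}x_m$ with $x_m\in\mathfrak g_m$, and $e^{-\operatorname{ad}x_m}u-1$ has order $\ge m+1$. By induction,
$$N(\mathfrak f)=\{e^{\operatorname{ad}x_1}\cdots e^{\operatorname{ad}x_k}: x_m\in\mathfrak g_m\}.\tag{1}$$

For such a product $u$, the degree $m$ component of $uE$ is $-mx_m$ plus a function of $x_1,\dots,x_{m-1}$. This proves (b). The same triangularity shows that $x\mapsto e^{\operatorname{ad}x}E$ is a bijection $\mathfrak f_1\to E+\mathfrak f_1$. Hence $x\mapsto e^{\operatorname{ad}x}$ is a bijection onto $N(\mathfrak f)$, and Lemma 1(b) gives simple transitivity.

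### Necessity

If a prime $p\le3k$ is not invertible in $K$, then $K$ surjects onto a field $F$ of characteristic $p$. It suffices to construct counterexamples over $F$. Since components of a grading may vanish, we may assume $k=\lceil p/3\rceil$.

**The case $p=2$.** Let $\mathfrak g=FE\ltimes(Fa\oplus Fb)$, where $a,b$ commute and have degrees $1,-1$. For all $\alpha,\beta\in F$, the map
$$E\mapsto E+\alpha a,\qquad a\mapsto a,\qquad b\mapsto b+\beta a$$
lies in $N(\mathfrak f^+)$. So $u\mapsto uE$ is surjective but not injective.

**The case of odd $p$.** Now $2k<p\le3k$. Let
$$P=F[\xi]/(\xi^{2k+1}),\qquad Q=F[\eta]/(\eta^{2k+1}),$$
and place $\xi^i$ and $\eta^i$ in degree $i-k$. Let $M\subset P\otimes Q$ be the $F[\xi+\eta]$-submodule generated by the monomials $\xi^i\eta^j$ with $i+j<k$ or $i+j>3k$. Then $Z=(P\otimes Q)/M$ lives in degrees $-k,\dots,k$.

Make $P\oplus Q\oplus Z$ a Lie algebra with $P,Q$ abelian, $Z$ central, and $[a,b]=a\otimes b+M$ for $a\in P$, $b\in Q$. Put
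$$\mathfrak g=(FE\oplus Fx)\ltimes(P\oplus Q\oplus Z).$$
Here $E$ is an Euler element, and $x$ has degree 1 and acts on $P,Q,Z$ as multiplication by $\xi,\eta,\xi+\eta$.

The integers $-k,\dots,k$ are distinct modulo $p$. Thus an operator commuting with $\operatorname{ad}E$ preserves the grading, and $u\mapsto uE$ is injective on $N(\mathfrak f^+)$. We show that it misses $E-x$.

Suppose $uE=E-x$, and put $D=\operatorname{ad}x$. Both $u$ and the linear map $e^D=\sum_{j\le2k}D^j/j!$ satisfy $Y\operatorname{ad}E=(\operatorname{ad}E-D)Y$. So $(e^D)^{-1}u$ commutes with $\operatorname{ad}E$, which forces $u=e^D$.

Since $[1_P,1_Q]=0$, we obtain $[e^D1_P,e^D1_Q]=0$. The part of polynomial degree $p$ gives
$$w:=\sum_{i=1}^{p-1}\frac{\xi^i\eta^{p-i}}{i!\,(p-i)!}\in M.$$
This is the familiar obstruction for truncated exponentials; compare [AM]. We show that in fact $w\notin M$.

Put $d=p-2k-1\ge0$. Define a polynomial $\varphi$, and a functional $\lambda$ on forms of degree $p$, by
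$$\varphi(X)=\prod_{c=-d}^{d}(X-c),\qquad \lambda(\xi^i\eta^{p-i})=(-1)^i\varphi(i).$$
The functional vanishes when $i>2k$ or $p-i>2k$, so it is defined on the part of $P\otimes Q$ of polynomial degree $p$.

In that degree, $M$ is spanned by elements $(\xi+\eta)^n\xi^i\eta^j$ with $n\ge p-k+1$. On such an element, $\lambda$ is up to sign an $n$-th finite difference of $\varphi$. This vanishes because
$$\deg\varphi=2p-4k-1<p-k+1.$$

By Wilson's theorem, $i!\,(p-i)!\equiv(-1)^ii \pmod p$ for $0<i<p$. The polynomial $\psi=\varphi/X$ has degree $2d<p-1$, so its values on $\mathbb F_p$ sum to zero. Therefore
$$\lambda(w)=\sum_{i=1}^{p-1}\psi(i)=-\psi(0)=\pm(d!)^2\ne0.$$
Thus $w\notin M$, and $u\mapsto uE$ is injective but not surjective.

For $F=\mathbb F_p$, Lemma 1(b) gives $|(\mathfrak f^+)^\top|=|N(\mathfrak f^+)|\ne|\mathfrak f_1^+|$ in both cases. ∎

The example for $p=2$ is the Tits–Kantor–Koecher algebra of the Jordan pair $(F,F)$ with $Q_xy=x^2y$. Its Euler element does not determine the grading, and its elementary group does not preserve the ideal $Fb$. So neither the argument of [BN] nor Theorem A gives Theorem B in this case.

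## 5. Exponential structures

A *test ring* is a commutative $K$-algebra $R$ that is free of finite rank over $K$. Write $\mathfrak g_R=\mathfrak g\otimes R$, so that $\operatorname{End}_R\mathfrak g_R=(\operatorname{End}_K\mathfrak g)\otimes R$. Filtrations and operators are extended to $\mathfrak g_R$ without change of notation.

**Definition.** An *exponential structure* on a graded Lie algebra consists of maps $\exp:(\mathfrak g_i)_R\to\operatorname{Aut}_R\mathfrak g_R$, for $i\ne0$ and all test rings $R$. They must be compatible with homomorphisms of test rings and satisfy the following conditions.

- **(E1)** The map $\operatorname{ad}$ is injective on $\mathfrak g_i$ for $i\neq0$. For $x\in(\mathfrak g_i)_R$ we have $\exp x=\sum_{j\ge0}x^{(j)}$, where $x^{(j)}$ has degree $ij$, $x^{(0)}=1$, $x^{(1)}=\operatorname{ad}x$, and $(rx)^{(j)}=r^jx^{(j)}$ for $r\in R$.
- **(E2)** The two sets $U^\pm(R)=\{\exp x_1\cdots\exp x_k: x_m\in(\mathfrak g_{\pm m})_R\}$ are groups.
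- **(E3)** Let $T=R[s]/(s^{2k+1})$. Let $L(T)$ be the group of grading-preserving automorphisms of $\mathfrak g_T$ that normalize $U^+(T)$ and $U^-(T)$. If $u\in U^+(T)$, $v\in U^-(T)$, and one of them is $\equiv1\pmod s$, then $uv\in U^-(T)L(T)U^+(T)$.

We write $U^\pm=U^\pm(K)$. Taking inverses in (E3) shows that the definition is invariant under reversing the grading. The use of divided powers and formal curves is in the spirit of [F] and [BDS].

**Example 1.** Suppose $(3k)!\in K^\times$ and $\mathfrak g$ has an Euler element. Put $\exp x=e^{\operatorname{ad}x}$. Then (E1) is clear. By (1), $U^\pm(R)$ is the full group $N(\mathfrak f^\pm)$ of $\mathfrak g_R$. This gives (E2) and shows that $L(T)$ contains all grading-preserving automorphisms. In (E3), $uv$ is unitriangular modulo the nilpotent element $s$, so its compressions to the $(\mathfrak g_{\ge i})_T$ are invertible. Thus $uv\mathfrak f^+\top\mathfrak f^-$, and Lemma 1(c) applies.

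**Example 2.** Let $V$ be a quadratic Jordan pair over any $K$, and let
$$\mathfrak g=V^+\oplus(KE+\operatorname{Inder}V)\oplus V^-$$
be its Tits–Kantor–Koecher algebra. This construction commutes with extension to test rings, since these are finite free. We use two standard facts ([L2, §1]; see also [LN]).

- The formula $\exp x=1+\operatorname{ad}x+Q_x$, with $Q_x:V^\mp\to V^\pm$ extended by zero, defines homomorphisms $V^\pm\to\operatorname{Aut}\mathfrak g$.
- If $x\in V^+$, $y\in V^-$ and $B(x,y)$ is invertible, then $\exp x\exp y=\exp(y^x)\,\beta(x,y)\exp(x^y)$, where $x^y,y^x$ are the quasi-inverses and $\beta(x,y)\in\operatorname{Aut}V$.

The first fact gives (E1) and (E2). The second gives (E3), because there $B(x,y)\equiv1\pmod s$, and automorphisms of $V_T$ normalize $U^\pm(T)$.

**Example 3.** Let $\mathfrak g$ be a unital associative algebra with orthogonal idempotents $e_0,\dots,e_k$ of sum 1. Put $\mathfrak g_i=\bigoplus_je_{j+i}\,\mathfrak g\,e_j$, and let $\exp x$ be conjugation by $1+x$. The identity $x=\sum_je_{j+i}[x,e_j]$, valid on $\mathfrak g_i$ for $i\neq 0$, gives the injectivity in (E1). The group $U^\pm(R)$ consists of the conjugations by $1+(\mathfrak f_1^\pm)_R$. Axiom (E3) is block Gaussian elimination, in which all pivots are congruent to the identity modulo $s$.

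## 6. Proof of Theorem B

Call $x_1,\dots,x_k$ in (E2) the *coordinates* of $u\in U^\pm(R)$. They are unique: $u_{(\pm1)}=\operatorname{ad}x_1$ determines $x_1$, and one cancels $\exp x_1$ and continues. We obtain two facts.

- **(F1)** If $u-1$ has $\mathfrak f^\pm$-order $\ge m$, then $x_1=\dots=x_{m-1}=0$ and $u_{(\pm m)}\in\operatorname{ad}(\mathfrak g_{\pm m})_R$.
- **(F2)** If $u\in U^\pm(T)$ is $\equiv1\pmod{s^n}$, its coordinates are divisible by $s^n$, by uniqueness over $R[s]/(s^n)$. Hence $u\equiv1+s^n\operatorname{ad}y\pmod{s^{n+1}}$ for some $y\in\mathfrak g_R$.

For $u\in U^\pm(R)$, let $u(s)\in U^\pm(T)$ be the element with coordinates $s^mx_m$. By (E1),
$$u(s)=\sum_{n=0}^{2k} s^nu_{(\pm n)}.$$

### 6.1. A group of curves

Fix $R$ and $T=R[s]/(s^{2k+1})$. Put
$$\Omega=U^-(T)L(T)U^+(T),\qquad C_n=\{c\in\Omega: c\equiv1\ (\mathrm{mod}\ s^n)\},\qquad C=C_1.$$
By the uniqueness in Lemma 1(c), applied over $R[s]/(s^n)$, all three factors of an element $c=vhu\in C_n$ lie in $C_n$.

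Let $t=1+s$, and let $\tau$ act on $(\mathfrak g_i)_T$ as multiplication by $t^i$.

**Lemma 3.** *The set $C$ is a group. It is normalized by $G$ and contains $\tau$.*

*Proof.* The set $\Omega$ is stable under left multiplication by $U^-(T)L(T)$ and right multiplication by $L(T)U^+(T)$. Let $c=vhu$ and $c'=v'h'u'$ lie in $C$. By (E3), $uv'\in\Omega$, so $cc'\in C$. Also $c^{-1}=u^{-1}h^{-1}v^{-1}$ is a product of elements of $C$.

For $a\in U^+$, (E3) gives $av\in\Omega$. For $a\in U^-$, it gives $ua^{-1}\in\Omega$. In either case $aca^{-1}\in C$.

Finally, $\tau\exp(x)\tau^{-1}=\exp(t^ix)$ for $x$ of degree $i$, so $\tau\in L(T)\cap C$. ∎

Now fix $g\in G$, and put $\mathfrak e=g\mathfrak f^-$ and $\mathfrak f=\mathfrak f^+$. Let $\nu$ be either the function $\nu(j)=j$ or the constant function $\nu(j)=1$. Define
$$\mathcal E_\nu=\Big\{1+\sum_{j\ge1}s^j\gamma_j\in gU^-(T)g^{-1}:\ \gamma_j\text{ has }\mathfrak e\text{-order}\ge\nu(j)\Big\},$$
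$$\mathcal P_\nu=\Big\{1+\sum_{j\ge1}s^jp_j\in C:\ p_j\text{ has }\mathfrak f\text{-order}\ge1-\nu(j)\Big\}.$$
These are subgroups of $C$, by Lemma 3 and the inequalities
$$\nu(i)+\nu(j)-1\le\nu(i+j)\le\nu(i)+\nu(j).$$

**Lemma 4.** *If $S(\mathfrak e,\mathfrak f)$ holds, then $C=\mathcal E_\nu\mathcal P_\nu$.*

*Proof.* Since $C_{2k+1}=1$, it suffices to prove $C_n\subset\mathcal E_\nu C_{n+1}\mathcal P_\nu$ for $1\le n\le2k$. For $c\in C_n$, let $\ell(c)$ be the coefficient of $s^n$. Then $\ell(cc')=\ell(c)+\ell(c')$, and $\ker\ell=C_{n+1}$.

Let $c=vhu\in C_n$. By (F2), $\ell(v)=\operatorname{ad}y$ for some $y\in\mathfrak g_R$. By hypothesis,
$$y=gy'+z,\qquad y'\in(\mathfrak f^-_{\nu(n)})_R,\quad z\in(\mathfrak f_{1-\nu(n)})_R.$$
Using the homogeneous components of $y'$ and $z$, put
$$\gamma=g\Big(\prod_{m\ge\nu(n)}\exp(s^ny'_{-m})\Big)g^{-1},\qquad p=\prod_{1\le m<\nu(n)}\exp(s^nz_{-m}).$$

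The $m$-th exponential in either product has coefficient of degree $-mj$ at $s^{nj}$. In the first product, $mj\ge\nu(nj)$ for $j\ge1$, so $\gamma\in\mathcal E_\nu$. The second product is empty unless $\nu(j)=j$. In that case $-mj\ge1-nj$ for $j\ge1$, so $p\in\mathcal P_\nu$.

The element $c'=\gamma^{-1}cp^{-1}\in C_n$ satisfies
$$\ell(c')=\operatorname{ad}z_{\ge0}+\ell(hu),$$
which has $\mathfrak f$-order $\ge0$. Factor $c'=v'h'u'$. Then $\ell(v')$ has only components of negative degree, while $\ell(h'u')$ has none. Hence $\ell(v')=0$, and
$$c=\gamma\,v'\,(h'u'p)\in\mathcal E_\nu C_{n+1}\mathcal P_\nu.\qquad∎$$

### 6.2. The one-sided condition implies transversality

We apply Lemma 2 to an algebra that contains the divided powers.

A $K$-linear map $\phi:R\to K$ induces a map $\operatorname{End}_R\mathfrak g_R\to\operatorname{End}_K\mathfrak g$, also written $\phi$. It preserves degrees and lower bounds on orders. Let $A^\pm$ be the span of all $\phi(u)$, for all test rings $R$, all $\phi$, and all $u\in U^\pm(R)$.

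Clearly $U^\pm\subset A^\pm$. The formula
$$\phi(u)\,\phi'(u')=(\phi\otimes\phi')(uu'),$$
with $uu'$ computed over $R\otimes R'$, shows that $A^\pm$ is an algebra. Taking coefficients of $u(s)$ shows that it is graded, and that its part of degree $\pm n$ is spanned by the operators $\phi(u_{(\pm n)})$.

Let $B$ be the algebra of operators of $\mathfrak f$-order $\ge0$. For $u\in U^+(R)$ and $v\in U^-(R')$, apply (E3) to $u(s)v$ over $(R\otimes R')[s]/(s^{2k+1})$. Apply its inverted form to $vu(s)$. Expanding in a $K$-basis of this ring gives
$$A^+A^-\subset A^-B,\qquad A^-A^+\subset BA^-,$$
where the products denote linear spans.

Consequently the modules $I_r,J_r$ of Lemma 2, formed with $A=A^-$, are stable under $A^+$ and $A^-$. They are therefore stable under $G$. Condition (O) holds for $\mathfrak f^-$, and hence for $\mathfrak e=g\mathfrak f^-$.

Assume $S(\mathfrak e,\mathfrak f)$. It remains to lift $a=\phi(u_{(-n)})$, where $u\in U^-(R)$. By Lemma 4 with $\nu(j)=j$, there is $p\in\mathcal P_\nu$ with $\gamma:=u(s)p\in\mathcal E_\nu$. Its coefficient of $s^n$ is
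$$\gamma_n=u_{(-n)}+\sum_{j=1}^n u_{(j-n)}\,p_j.$$
Each term of the sum has $\mathfrak f$-order $\ge(j-n)+(1-j)=1-n$, and $\gamma_n$ has $\mathfrak e$-order $\ge n$. Moreover $\phi(\gamma_n)\in gA^-g^{-1}$, so it preserves all $I_r$ and $J_r$. Thus $\phi(\gamma_n)$ lifts $a$, and Lemma 2 gives $\mathfrak e\top\mathfrak f$.

### 6.3. Transversality implies membership in the big cell

In this subsection $R=K$.

**Lemma 5.** *If $a\in N(\mathfrak f^\pm)\subset\operatorname{Aut}_K\mathfrak g$ and $a^{-1}\tau a\in C$, then $a\in U^\pm$.*

*Proof.* The element $b=\tau^{-1}a^{-1}\tau a$ lies in $C$ and in the group $N(\mathfrak f^\pm)$ of $\mathfrak g_T$. By the uniqueness in Lemma 1(c), $b\in U^\pm(T)$.

Suppose $a-1$ has $\mathfrak f^\pm$-order $\ge m$, with $1\le m\le2k$. Then so does $b-1$, and
$$b_{(\pm m)}=(1-t^{\mp m})\,a_{(\pm m)}.$$
By (F1), $(t^m-1)a_{(\pm m)}\in\operatorname{ad}(\mathfrak g_{\pm m})_T$. The coefficient of $s^m$ in $t^m-1$ is 1. Hence $a_{(\pm m)}=\operatorname{ad}x$ for some $x\in\mathfrak g_{\pm m}$.

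By Lemma 3, $a'=a(\exp x)^{-1}$ again satisfies the hypothesis, and $a'-1$ has order $\ge m+1$. After at most $2k$ steps we reach the identity. ∎

Let $g\in G$ satisfy $g\mathfrak f^-\top\mathfrak f^+$. Write $g=a^+ha^-$ as in Lemma 1(c). Lemma 4 with $\nu=1$ gives
$$g\tau^{-1}g^{-1}=gvg^{-1}p,$$
where $v\in U^-(T)\cap C$ and $p$ stabilizes $\mathfrak f^+$.

Thus $g\tau vg^{-1}=p^{-1}$ stabilizes $\mathfrak f^+$, and so does $a^-\tau v(a^-)^{-1}$. The latter element lies in $\tau N(\mathfrak f^-)$, so it equals $\tau$ by Lemma 1(b) over $T$. Therefore
$$(a^-)^{-1}\tau a^-=\tau v\in C,$$
and Lemma 5 gives $a^-\in U^-$.

Now $a^+h\in G$, so
$$a^+\tau(a^+)^{-1}=(a^+h)\tau(a^+h)^{-1}\in C.$$
Lemma 5, applied to $(a^+)^{-1}$, gives $a^+\in U^+$. Hence $h\in H$. Together with Lemma 1(c), this proves that for $g\in G$,
$$g\mathfrak f^-\top\mathfrak f^+\iff g\in U^+HU^-.\tag{2}$$

### 6.4. Conclusion

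The conditions in part 1 are $G$-invariant, so we may assume $\mathfrak f=\mathfrak f^+$ and $\mathfrak e=g\mathfrak f^-$. Clearly (iv) implies (iii), and (iii) implies (i) and (ii). Section 6.2 proves (i) ⇒ (iii), and reversing the grading proves (ii) ⇒ (iii). If (iii) holds, (2) gives $g=u^+hu^-$, so $(\mathfrak e,\mathfrak f)=u^+(\mathfrak f^-,\mathfrak f^+)$. This is (iv). The reduction to a single sum is the last assertion of Theorem A.

The compression of $g$ to $\mathfrak g_{\le-m}$ is surjective exactly when $\mathfrak g=g\mathfrak f^-_m+\mathfrak f^+_{1-m}$. So part 2 follows from part 1 and (2).

If $g\in G$ stabilizes $\mathfrak f^+$, then (2) gives $g=u^+hu^-$, and $u^-=1$ by Lemma 1(b). If moreover $g\in N(\mathfrak f^+)$, then $h=1$. Thus $G\cap N(\mathfrak f^+)=U^+$. This group is normalized by $H$, and the stabilizer is $HU^+$. Simple transitivity follows from (2) and Lemma 1(b). The other sign is symmetric, which proves part 3. ∎

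## 7. Proof of Theorem D

We use the classical facts $\pi_3(SO(3))\cong\mathbb Z$ and $\pi_4(S^3)\cong\mathbb Z/2$.

**A vector bundle.** Let $\zeta_0$ be the Euclidean rank 3 bundle over $S^4$ given by a generator of $\pi_3(SO(3))$. Let $\zeta=f^*\zeta_0$, where $f:S^4\to S^4$ has degree 2. Then $\zeta$ is nontrivial. Since all real rank 2 bundles over $S^4$ are trivial, every continuous section of $\zeta$ has a zero.

Nevertheless, the unit sections $\pm n=(0,\pm1)$ of $\zeta\oplus\mathbb R$ are homotopic through unit sections. To see this, let $Y\to S^4$ be the bundle of fibrewise paths from $-n$ to $n$ in the sphere bundle of $\zeta_0\oplus\mathbb R$. Its fibre is homotopy equivalent to the loop space of $S^3$, so there is an exact sequence
$$\pi_4(Y)\to\pi_4(S^4)\to\pi_4(S^3)=\mathbb Z/2.$$
As $f$ has even degree, it lifts to $Y$. A lift is the required homotopy.

**The Lie algebra.** Give $\zeta\oplus\mathbb R\oplus\mathbb R$ the Lorentz metric that is negative on the last summand. Let $\mathfrak g$ be the real Lie algebra of its continuous skew-adjoint bundle endomorphisms.

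A unit section $\sigma$ of $\zeta\oplus\mathbb R$ defines a null line bundle $\Lambda_\sigma=\mathbb R(\sigma,1)$. Define a filtration $\mathfrak f(\sigma)$ as follows: $\mathfrak f(\sigma)_0$ is the stabilizer of $\Lambda_\sigma$, and $\mathfrak f(\sigma)_1$ is the space of sections of $\Lambda_\sigma\wedge\Lambda_\sigma^\perp$.

If $\sigma$ and $\sigma'$ are nowhere equal, then $\Lambda_\sigma\oplus\Lambda_{\sigma'}$ is a bundle of hyperbolic planes. Consider the endomorphism that is $1$ on $\Lambda_\sigma$, $-1$ on $\Lambda_{\sigma'}$, and $0$ on their orthogonal complement. It is the Euler element of a 3-grading with filtrations $\mathfrak f(\sigma)$ and $\mathfrak f(\sigma')$. So these filtrations are transversal. We take the base grading with $\mathfrak f^\pm=\mathfrak f(\pm n)$. Then $\mathfrak g_1$ is the space of sections of $\zeta$.

**The orbits coincide.** Subdivide the homotopy into $-n=\sigma_0,\sigma_1,\dots,\sigma_r=n$ so finely that $\sigma_{i+1}$ is nowhere equal to $-\sigma_i$. Then
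$$\mathfrak f(\sigma_i)\ \top\ \mathfrak f(-\sigma_i)\ \top\ \mathfrak f(\sigma_{i+1}).$$
By Theorem C, a filtration transversal to a member of $X^\pm$ belongs to $X^\mp$. Starting from $\mathfrak f^-\in X^+$, we obtain $\mathfrak f^+\in X^+$. Hence $X^+=X^-$.

**There is no common transversal.** Every filtration transversal to $\mathfrak f^+$ has the form $e^{\operatorname{ad}x}\mathfrak f^-$ with $x\in\mathfrak g_1$. At a zero of the section $x$, every element of $e^{\operatorname{ad}x}\mathfrak g_{-1}+\mathfrak g_{\le0}$ has vanishing $\mathfrak g_1$-component. This sum is therefore not $\mathfrak g$, and $e^{\operatorname{ad}x}\mathfrak f^-$ is not transversal to $\mathfrak f^-$. ∎
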